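\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\title{Model reduction for nonlinear stochastic systems\\ beyond contractivity and quadratic Gramians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bounds for balanced truncation of nonlinear systems usually rest on global dissipation
inequalities, which exclude multistable and chaotic dynamics. We prove a bound that needs no such
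inequality. Given a stochastic differential equation with an invariant law and arbitrary, possibly
nonlinear, reduced coordinates, we add to the reduced dynamics a periodic random correction that
restores their exact law. On every time window, however late, the root mean square output error is
then at most twice a static prediction error of the full system, plus the error that the reduced
dynamics make on a single window. Neither contractivity, nor symmetry, nor stability of the reduced
dynamics is used, and the factor two is sharp. In balanced coordinates, the static error is
controlled by the $\ell^2$-tail of nonlinear Hankel singular values. A version for conditional means
is finite, uniformly in time, for every system that mixes exponentially in $L^2$. The reduced models
inherit mixing, and the bounds extend to controls acting through the noise. The proof writes the
error as the sum of a forward and a backward martingale.
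\end{abstract}

\section{Introduction}

Model order reduction (MOR) replaces a large dynamical system by a small one with almost the same
output. For stable linear systems, balanced truncation (BT) \cite{moore} does this with a guarantee.
Stability is preserved, and the error is bounded in advance by the neglected Hankel singular values
(HSVs) \cite{enns,glover}. Whether anything comparable holds for general nonlinear systems has been a
central question since nonlinear balancing was introduced in \cite{scherpen}.

There are many nonlinear versions of BT. Some solve partial differential equations for energy
functions \cite{scherpen,corbin}, and others estimate Gramians from simulations \cite{lall,otto}.
They produce good coordinates but give no global error bound for the reduced dynamics. The known
guarantees for covariance balancing \cite{otto,zahm} are static: they show that future outputs can be
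predicted from the reduced coordinates of the \emph{true} state. A reduced model, however, feeds its
own state back into its dynamics. It can amplify its errors, and it can drift into regions where it
was never accurate. Bounds for the dynamics are available for incrementally stable systems under
symmetry or similar structural conditions \cite{besselink,kawano}. For recent work on quadratic
bilinear systems, see \cite{redmann_tree}.

For nonlinear stochastic differential equations (SDEs), Redmann \cite{redmann} proved an a priori
bound by twice the sum of the truncated HSVs. It requires point symmetric coefficients and two
quadratic Gramians, which make the system contract in a constant metric. A double well potential is
already excluded. A separate line of work studies effective dynamics obtained by conditional
expectation \cite{legoll,llo,lelievre_zhang,lls}. It covers multistable systems, but its pathwise
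estimates need (one-sided) Lipschitz effective coefficients and Gronwall's lemma, so their constants
grow with the time horizon.

The aim of this paper is to turn static information into a bound for the dynamics, without structural
assumptions on either model. We take any reduced coordinates $\xi$ and any reduced SDE. At the times
$k\tau$, we replace the reduced state by a sample from the conditional law of the true coordinates,
given the prediction of the reduced SDE. This law is computed once, from simulations of length $\tau$.
Our main result, Theorem \ref{thm_main}, states that the outputs $y$ and $y_r$ satisfy
\begin{equation}\label{intro_bound}
 \Big(\E\int_{N\tau}^{(N+1)\tau}|y(t)-y_r(t)|^2\,dt\Big)^{1/2}\le 2\eps+\eta
 \qquad\text{for all }N\ge0 .
\end{equation}
Here $\eta$ is the output error of the reduced SDE on the first window, and $\eps$ is the error of the
best prediction of the future output from the reduced state at the end of that window. Neither
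quantity involves the long time behavior of the reduced SDE. For a time-discrete variant in
balanced coordinates, the right-hand side is at most $2(\sum_{k>r}\sigma_k^2)^{1/2}$, where the
$\sigma_k$ are nonlinear HSVs that coincide with the classical ones in the linear case. Similar bounds
hold for linear balancing with simulation based Gramians. To our knowledge, these are the first
bounds of BT type, uniform in time, for general non-contractive systems. Without the correction, the
error can be unbounded even though the tail is arbitrarily small (Example \ref{ex_fail}).

Several ingredients are known. Lifting a reduced state by conditional sampling is the basis of
equation-free methods \cite{kevrekidis} and of Markov state models \cite{sarich}. For expected values,
a Pythagorean accumulation of projection errors appears in approximate dynamic programming \cite{tvr}
and, for linear models, in the theory of weighted automata \cite{balle}. Our bound for conditional
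means extends that idea. Forward--backward martingale decompositions go back to \cite{lyons} and are
used for reversible processes in \cite{npss,llo}. What is new here is that the \emph{pathwise} error
of a nonlinear reduced model has such a decomposition once its law is kept exact. Reversibility plays
no role in it.

The scope differs from that of \cite{redmann}, whose theorem is not a special case of ours. Estimate
\eqref{intro_bound} is of $\mathcal H_2$ type and is not an $L^2$-gain bound. It holds per window, so
the time-averaged error carries a factor $\tau^{-1/2}$. The reduced models are randomized. One reduced
model serves all controls that act through the noise, whereas for other controls the correction
depends on the control or its law (Remark \ref{rem_general}).

Section \ref{sec_setting} fixes the setting. Section \ref{sec_hankel} defines the static error and the
HSVs, shows when they are finite, and identifies dominant coordinates. Section \ref{sec_rom}
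constructs the reduced models. Section \ref{sec_prop} proves stability preservation, the error bounds
and their sharpness, and it ends with two examples.

\section{Setting}\label{sec_setting}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions and carry a
standard $(\mathcal F_t)$-Wiener process $(w',w'')$ in $\R^q\times\R^q$. For $\delta\in[0,1]$, the
process $w=\delta w'+\sqrt{1-\delta^2}\,w''$ is again a standard Wiener process. This splitting only
serves to measure errors: conditioning on $w'$ interpolates between paths ($\delta=1$) and
expectations ($\delta=0$). We study
\begin{equation}\label{fom}
 dx(t)=f(x(t))\,dt+\Gamma(x(t))\,[dw(t)+u(t)\,dt],\qquad y(t)=h(x(t)),
\end{equation}
where $f:\R^n\to\R^n$ and $\Gamma:\R^n\to\R^{n\times q}$ are locally Lipschitz and $h:\R^n\to\R^m$ is
Borel. Let $x^a$ and $y^a$ be the state and the output for $u=0$ and the initial value $a$. We assume
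that $x^a$ does not explode, that $\E|y^a(t)|^2<\infty$, and that there is an invariant probability
measure $\mu$ with $h\in L^2(\mu)$. The initial state $x(0)$ has law $\mu$. The transition semigroup
is $\mathcal T_sg(a)=\E g(x^a(s))$. Unless a control is mentioned, $u=0$.

Fix $\tau>0$, put $t_k=k\tau$ and $I_k=[t_k,t_{k+1})$, and fix a horizon
$T\in\tau\mathbb N\cup\{\infty\}$. We write $|\cdot|$ for Euclidean and Hilbert norms,
$\|Y\|_p=(\E|Y|^p)^{1/p}$ for a random element $Y$, and
\[
 \|e\|_{p,N}=\Big\|\Big(\int_{I_N}|e(t)|^2dt\Big)^{1/2}\Big\|_p
\]
for a process $e$. Let $X_k=x(t_k)$, let $Y_k=y(t_k+\cdot)\in\mathcal Y:=L^2([0,\tau];\R^m)$, and let
$\omega_k$ and $\omega_k'$ be the increment paths of $(w',w'')$ and of $w'$ on $I_k$. Strong solutions
are measurable functions of their data \cite[Theorem 21.14]{kallenberg}. Hence
\begin{equation}\label{recursion}
 X_{k+1}=F_k(X_k,\omega_k),\qquad Y_k=H_k(X_k,\omega_k)
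\end{equation}
with Borel maps $F_k$ and $H_k$. The core of our analysis holds for every recursion \eqref{recursion}
on Polish spaces in which $X_0,\omega_0,\omega_1,\dots$ are independent, $\mathcal Y$ is a separable
Hilbert space, and $\omega_k'$ is a Borel function of $\omega_k$. We abbreviate
$\omega_{\ge k}=(\omega_j)_{j\ge k}$. Finally, $U_0,U_1,\dots$ are independent uniform variables on
$[0,1]$. They are $\mathcal F_0$-measurable and independent of $X_0$ and of all $\omega_k$.

\section{Hankel defects -- definition, existence criteria, and dominant coordinates}\label{sec_hankel}

In this section, the invariant law takes over the role of the reachability Gramian, and the map from
states to future outputs takes over that of the observability Gramian.

\subsection{Definition of Hankel defects and singular values}

Set $\phi_t(a)=\E[y^a(t)\mid w']$, so that $\phi_t(a)=y^a(t)$ if $\delta=1$.

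\begin{defn}\label{def_defect}
Let $(X,Z)$ be a random pair that is independent of $(w',w'')$, where $X$ has law $\mu$. Put
$d(t)=\phi_t(X)-\E[\phi_t(X)\mid Z,w']$. For $p\ge2$ and $h\in L^p(\mu)$, the \emph{Hankel defect} of
$Z$ is
\[
 \eps_{\delta,p}(Z)=\Big(\sum_{j:\,I_j\subset[0,T)}\|d\|_{p,j}^2\Big)^{1/2}.
\]
We write $\eps_\delta=\eps_{\delta,2}$. We also write $\eps_\delta(\xi)$ if $Z=\xi(X)$, and
$\eps_\delta(0)$ if $Z$ is constant.
\end{defn}

Thus $\eps_\delta(Z)^2=\int_0^T\E|d(t)|^2dt$ is the output energy that cannot be predicted when only
$Z$ is known about the initial state. It does not depend on $\tau$, and it does not involve any reduced
dynamics. We further introduce the centered field, its variance, and the incremental observability
energy,
\[
 g_t=\phi_t-\int\phi_t\,d\mu,\qquad v(t)=\E\|g_t\|^2_{L^2(\mu)},\qquad
 \mathcal E(a,b)=\int_0^T\E|\phi_t(a)-\phi_t(b)|^2dt .
\]
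Then $v(0)=\Var_\mu(h)$ and $\eps_\delta(0)^2=\int_0^Tv(t)\,dt=\frac12\iint\mathcal E\,d\mu\,d\mu$.
Conditional expectations are best predictors. Therefore, every Borel decoder $\psi$ with values in
$\R^n$ gives
\begin{equation}\label{decoder}
 \eps_\delta(Z)^2\le\E\,\mathcal E(X,\psi(Z)).
\end{equation}

\begin{defn}\label{def_hsv}
Let $\eps_\delta(0)<\infty$ and $\mathcal H=L^2(\Omega\times[0,T);\R^m)$. Define
$\mathcal O(a)=(g_t(a))_{t<T}\in\mathcal H$ for $\mu$-almost all $a$. The trace class operator
$\int\mathcal O(a)\otimes\mathcal O(a)\,\mu(da)$ has eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\dots$ with
orthonormal eigenvectors $e_k$. We call $\sigma_k$ the \emph{HSVs} and
$\xi_k(a)=\langle\mathcal O(a),e_k\rangle$ the \emph{balanced coordinates} of \eqref{fom}.
\end{defn}

\begin{remark}
Let $f(x)=Ax$ with $A$ Hurwitz, $\Gamma=B$, $h(x)=Cx$ and $T=\infty$. Then $\mu=N(0,P)$,
$\mathcal O(a)=(Ce^{At}a)_{t\geq0}$ and $|\mathcal O(a)|^2=a^\top Qa$ with the classical Gramians $P$
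and $Q$. Hence $\sigma_k^2=\lambda_k(PQ)$, the $k$th largest eigenvalue of $PQ$, and the $\xi_k$ are
the classical balanced coordinates up to scaling. For nonlinear systems and $\delta=1$, the $\sigma_k$
can be estimated from the Gram matrix of outputs that start from samples of $\mu$ and share their noise.
\end{remark}

\subsection{Existence criteria}

All defects are finite if $T<\infty$. The next result is meant for $T=\infty$. We call \eqref{fom}
\emph{mixing} if there are $s>0$ and $\theta<1$ with
\begin{equation}\label{mixing}
 \|\mathcal T_sg\|_{L^2(\mu)}\le\theta\|g\|_{L^2(\mu)}\qquad\text{whenever }\int g\,d\mu=0 .
\end{equation}
If $\phi_t\in H^1(\mu)$ almost surely for almost all $t$, we define the gradient Gramian
\[
 Q_\nabla=\int_0^T\E\int D\phi_t^\top D\phi_t\,d\mu\,dt .
\]

\begin{thm}\label{thm_exist}
\begin{enumerate}[(i)]
\item Let $L$ be the generator of the pair $(x^a,x^b)$. If $0\le W\in C^2(\R^{2n})$ and
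$LW(a,b)\le-|h(a)-h(b)|^2$ for all $a,b$, then $\mathcal E\le W$.
\item If \eqref{mixing} holds and $\delta<1$, then
$\eps_\delta(0)^2\le s\Var_\mu(h)/\big((1-\delta^2)(1-\theta^2)\big)$.
\item Let $f=-\nabla V$ with $V$ smooth, $\Gamma=\sqrt2\,I$, $\mu\propto e^{-V}$ and $\delta<1$. Then
$Q_\nabla$ exists and $\trace Q_\nabla\le\Var_\mu(h)/\big(2(1-\delta^2)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
It\^o's formula, localization and monotone convergence give
$\int_0^T\E|y^a-y^b|^2dt\le W(a,b)$. Jensen's inequality then yields (i).

For (ii) and (iii), we first show that
\begin{equation}\label{key_decay}
 v(t+s)\le\delta^2v(t)+(1-\delta^2)\,\E\|\mathcal T_sg_t\|_{L^2(\mu)}^2\qquad(s,t\ge0).
\end{equation}
Let $\phi_t^+$ and $g_t^+$ be the copies of $\phi_t$ and $g_t$ built from the increments of $w'$ after
time $s$. The flow property gives $\phi_{t+s}(a)=\E[\phi_t^+(x^a(s))\mid w']$. A variance is at most
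the mean square distance from any constant, and $\int\phi_t^+d\mu$ does not depend on $a$. Hence
\[
 v(t+s)\le\int\E\big|\E[g_t^+(x^a(s))\mid w']\big|^2\mu(da).
\]
We freeze $g_t^+$, which is independent of the noise on $[0,s]$, and apply Lemma \ref{lem_noise} to
$g_t^+(x^a(s))$. Since $\mu$ is invariant, \eqref{key_decay} follows. In particular, $v\le v(0)$.

Under \eqref{mixing}, we obtain $v(t+s)\le[1-(1-\delta^2)(1-\theta^2)]\,v(t)$. Summing a geometric
series proves (ii). For (iii), we rearrange \eqref{key_decay} and integrate over $t$ to get
\[
 (1-\delta^2)\int_0^T\E\,\frac{\|g_t\|_{L^2(\mu)}^2-\|\mathcal T_sg_t\|_{L^2(\mu)}^2}{s}\,dt
 \le\frac1s\int_0^sv(t)\,dt\le v(0).
\]
The semigroup is self-adjoint, with Dirichlet form $\int\|Dg\|_F^2\,d\mu$ on $H^1(\mu)$ \cite{bgl}. By
the spectral theorem, as $s\downarrow0$ the quotient increases to $2\int\|Dg_t\|_F^2\,d\mu$, or to
infinity if $g_t\notin H^1(\mu)$. Monotone convergence concludes the proof.
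\end{proof}

For $W(a,b)=(a-b)^\top Q(a-b)$, the condition in (i) is the observability inequality of
\cite{redmann} without multiplicative controls. Parts (ii) and (iii) need no contraction at all.

\subsection{Dominant coordinates}

\begin{prop}\label{prop_coord}
\begin{enumerate}[(i)]
\item Let $\eps_\delta(0)<\infty$ and let $\xi=(\xi_1,\dots,\xi_r)$ be the balanced coordinates. Then
every $\R^r$-valued $Z$ satisfies
\[
 \eps_\delta(Z)^2\le\sum_{k>r}\sigma_k^2+\E|\xi(X)-Z|^2 .
\]
\item Let $P=\int aa^\top\mu(da)$ be finite, and let $\mathcal E(a,b)\le(a-b)^\top Q(a-b)$ for all $a,b$
and some $Q>0$. Choose $S$ with $S^\top S=Q$ and $SPS^\top=\diag(\lambda_k(PQ))$, and let $\xi(a)$
consist of the first $r$ entries of $Sa$. Then the estimate in (i) holds with $\lambda_k(PQ)$ in place
of $\sigma_k^2$.
\item Let $\mu\propto e^{-V_0-V_1}$, where $D^2V_0\ge P^{-1}$ for some $P>0$ and $V_1$ is bounded.
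Suppose that $Q=Q_\nabla$ is finite. Choose $S$ with $SPS^\top=I$ and
$S^{-\top}QS^{-1}=\diag(\lambda_k(PQ))$, and define $\xi$ as in (ii). Then
\[
 \eps_\delta(\xi)^2\le e^{\sup V_1-\inf V_1}\sum_{k>r}\lambda_k(PQ).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We have $\eps_\delta(Z)^2\le\E|\mathcal O(X)-\sum_{k\le r}Z_ke_k|^2$, and (i) follows by
orthogonality. For (ii), use \eqref{decoder} with $\psi(z)=S^{-1}(z,0)$. For (iii), we may assume
$S=I$. On each fiber $\{\xi=z\}$, the conditional law is a bounded perturbation of a measure whose
potential has Hessian at least $I$. It therefore satisfies a Poincar\'e inequality with constant
$e^{\sup V_1-\inf V_1}$ \cite[Sections 4.2 and 4.8]{bgl}. We apply this inequality to $\phi_t$ and
integrate over the fibers, the noise and $t$. The derivatives along the fibers contribute
$\sum_{k>r}Q_{kk}$.
\end{proof}

Part (iii) is the static estimate behind covariance balancing \cite{zahm,otto}. The defect can be much
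smaller than these tails. For instance, it vanishes if $\xi$ is injective on the support of $\mu$.

\section{Reduced order models based on truncation and correction}\label{sec_rom}

We begin with a general scheme for \eqref{recursion}. Let $Z_0$ be a Borel function of $X_0$, and let
$Z_{k+1}=G_k(X_k,\omega_k)$ with Borel maps $G_k$. These variables describe what is retained about
$X_k$. Let $\mu_k(z,\cdot)$ be the conditional law of $X_k$ given $Z_k=z$. There are Borel maps
$\rho_k$ such that $\rho_k(z,U_k)$ has law $\mu_k(z,\cdot)$ \cite[Lemma 3.22]{kallenberg}. Starting
from $\tilde X_0=X_0$ and $\hat Z_0=Z_0$, we define
\begin{equation}\label{scheme}
 \hat X_k=\rho_k(\hat Z_k,U_k),\quad \hat Z_{k+1}=G_k(\hat X_k,\omega_k),\quad
 \tilde X_{k+1}=F_k(\hat X_k,\omega_k),\quad \tilde Y_k=H_k(\hat X_k,\omega_k).
\end{equation}
Only $\hat Z_k$ is passed from one step to the next. The variables $\tilde X_k$ are needed in the
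proofs only. Now let $\xi:\R^n\to\R^r$ be any Borel map. We consider two instances of \eqref{scheme}.

\paragraph{The corrected SDE.}
Take any reduced system
\begin{equation}\label{base}
 dz(t)=f_r(z(t))\,dt+\Gamma_r(z(t))\,[dw(t)+u(t)\,dt]
\end{equation}
on $\R^r$ with locally Lipschitz coefficients and a Borel output map $h_r$. We only ask that it does
not explode for $u=0$. It may be a truncation as in \cite{redmann}, a hyper-reduced model, or a model
fitted to data. Run \eqref{fom} and \eqref{base} on one window, with $u=0$, the same noise, and
$z(0)=\xi(x(0))$. Set
\begin{equation}\label{offline}
 (X,Z)=(x(\tau),z(\tau)),\qquad \mathcal K(z,\cdot)=\operatorname{Law}(\xi(X)\mid Z=z),\qquad
 \eta_p=\|y-h_r(z)\|_{p,0}.
\end{equation}
In Definition \ref{def_defect}, we use a copy of $(X,Z)$ that is independent of the noise. The reduced
state $x_r$ starts at $\xi(x(0))$ and solves \eqref{base} on each $I_k$. At the times $t_k$, $k\geq 1$,
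it is corrected by drawing
\[
 x_r(t_k)\sim\mathcal K(x_r(t_k-),\cdot).
\]
The output is $y_r=h_r(x_r)$. Once the kernel $\mathcal K$ on $\R^r$ is known, this model never
returns to $\R^n$. It is obtained from \eqref{scheme} by taking $Z_0=X_0$ and letting $G_k(a,\omega_k)$
be the endpoint of \eqref{base} started at $\xi(a)$. Then $x_r(t_k)=\xi(\hat X_k)$, and
$x_r(t_k-)=\hat Z_k$ for $k\ge1$.

\paragraph{The sampled model.}
Take $Z_k=\xi(X_k)$ for all $k$. The reduced state is $x_r(t_k)=\hat Z_k=\xi(\hat X_k)$, and $y_r$
equals $\tilde Y_k$ on $I_k$. In each step, the discarded variables are drawn from
$\mu(\cdot\mid\xi)$ instead of being set to zero, and the full dynamics are run for one window. This is
an $r$-dimensional recursion, but its transition rule calls the full model. It is the natural choice
when \eqref{recursion} is a time stepping scheme. For this model, we put $Z=\xi(X)$ and $\eta_p=0$.

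\medskip
If a control is present, both models are driven by $w+\int u\,dt$. The sampling kernels remain those
computed for $u=0$.

\section{Properties of the reduced systems}\label{sec_prop}

We first show that the correction preserves the law and the mixing property.

\begin{prop}\label{prop_law}
\begin{enumerate}[(i)]
\item In \eqref{scheme}, both $(\tilde X_k,\hat Z_k)$ and $(\hat X_k,\hat Z_k)$ have the law of
$(X_k,Z_k)$ and are independent of $\omega_{\ge k}$. In particular, $x_r(t_k)$ has the law of $\xi(X)$
in both reduced models.
\item Suppose that \eqref{mixing} holds with $s=\tau$. If $\alpha(\xi(X))$ and $\beta(\xi(X))$ are
centered with variance one, then both reduced models satisfy
\[
 \big|\E[\alpha(x_r(t_j))\,\beta(x_r(t_{j+k}))]\big|\le\Big(\frac{1+\theta}2\Big)^k .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Both pairs are functions of $X_0$, $\omega_0,\dots,\omega_{k-1}$ and $U_0,\dots,U_k$, which gives the
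independence. We have $(\tilde X_0,\hat Z_0)=(X_0,Z_0)$. If $\hat Z_k$ has the law of $Z_k$, then
$(\hat X_k,\hat Z_k)$ has the law of $(X_k,Z_k)$, because $U_k$ is independent of $\hat Z_k$. Hence
$(\hat X_k,\omega_k)$ has the law of $(X_k,\omega_k)$. Applying $(F_k,G_k)$ shows that
$(\tilde X_{k+1},\hat Z_{k+1})$ has the law of $(X_{k+1},Z_{k+1})$. Induction proves (i).

In both models, $(\hat X_k)$ is a stationary Markov chain. Let $\hat{\mathcal T}$ be its transition
operator, and let $\Pi=\E[\,\cdot\mid Z_1]$. Take centered unit vectors $g,g'\in L^2(\mu)$, and put
$A=g'(X_0)$ and $B=g(X_1)$. Since $2\Pi-I$ is an isometry,
\[
 \langle g',\hat{\mathcal T}g\rangle=\E[A\,\Pi B]
 =\tfrac12\E[AB]+\tfrac12\E[A(2\Pi-I)B]\le\tfrac12(\theta+1).
\]
So $\hat{\mathcal T}$ has norm at most $(1+\theta)/2$ on centered functions, and (ii) follows.
\end{proof}

The next theorem is the core of the paper. It assumes nothing about the maps $F_k$, $G_k$ and $H_k$
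apart from measurability and the stated integrability.

\begin{thm}\label{thm_core}
Consider \eqref{recursion} and \eqref{scheme}. Let $N\ge0$, $p\ge2$ and $\|Y_N\|_p<\infty$, and put
$\mathcal G=\sigma(X_0,\omega'_{\ge0})$. Then
\begin{align}
 \|Y_N-\tilde Y_N\|_p^2&\le4(p-1)\sum_{k=0}^N\big\|Y_N-\E[Y_N\mid Z_k,\omega_{\ge k}]\big\|_p^2,
 \label{core_strong}\\
 \big\|\E[Y_N-\tilde Y_N\mid\mathcal G]\big\|_2^2&\le\sum_{k=0}^N
 \big\|\E[Y_N\mid X_k,\omega'_{\ge k}]-\E[Y_N\mid Z_k,\omega'_{\ge k}]\big\|_2^2 .\label{core_weak}
\end{align}
\end{thm}

\begin{proof}
\emph{Decomposition.} For $k\le N$, let $\Phi_k(a)$ be the output in step $N$ of the full recursion
\eqref{recursion} started from $a$ in step $k$. It is a function of $a$ and $\omega_{\ge k}$. Put
$\bar\Phi_k(z)=\int\Phi_k(a)\,\mu_k(z,da)$. Since $(X_k,Z_k)$ is independent of $\omega_{\ge k}$, we have
\[
 \Phi_k(X_k)=Y_N,\qquad\bar\Phi_k(Z_k)=\E[Y_N\mid Z_k,\omega_{\ge k}].
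\]
By construction, $\Phi_0(\tilde X_0)=Y_N$, $\Phi_N(\hat X_N)=\tilde Y_N$, and
$\Phi_k(\hat X_k)=\Phi_{k+1}(\tilde X_{k+1})$ for $k<N$. Telescoping gives
\begin{equation}\label{decomp}
 Y_N-\tilde Y_N=\sum_{k=0}^N\big[\Phi_k(\tilde X_k)-\Phi_k(\hat X_k)\big]=\sum_{k=0}^NA_k+\sum_{k=0}^NB_k,
\end{equation}
where
\[
 A_k=\bar\Phi_k(\hat Z_k)-\Phi_k(\hat X_k),\qquad B_k=\Phi_k(\tilde X_k)-\bar\Phi_k(\hat Z_k).
\]
By Proposition \ref{prop_law}(i), both $-A_k$ and $B_k$ have the law of
$Y_N-\E[Y_N\mid Z_k,\omega_{\ge k}]$.

\emph{The forward martingale.} Let $\mathcal A_k=\sigma(X_0,\omega_{\ge0},U_0,\dots,U_{k-1})$. The
variables $\hat Z_k$ and $A_0,\dots,A_{k-1}$ are $\mathcal A_k$-measurable, and $U_k$ is independent of
$\mathcal A_k$. Given $\mathcal A_k$, the law of $\hat X_k$ is therefore $\mu_k(\hat Z_k,\cdot)$. Hence
$\E[A_k\mid\mathcal A_k]=0$, and $A_0,\dots,A_N$ is a martingale difference sequence.

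\emph{The backward martingale.} Let $\mathcal B_k=\sigma(\hat Z_k,\omega_{\ge k},U_k,U_{k+1},\dots)$.
The pair $(\tilde X_k,\hat Z_k)$ has the law of $(X_k,Z_k)$ and is independent of
$(\omega_j,U_j)_{j\ge k}$. Given $\mathcal B_k$, the law of $\tilde X_k$ is therefore
$\mu_k(\hat Z_k,\cdot)$. Hence $\E[B_k\mid\mathcal B_k]=0$. Moreover, the scheme \eqref{scheme} uses
$\tilde X_k$ nowhere. Thus $\hat X_k$ and all $(\tilde X_j,\hat Z_j)$ with $j>k$ are
$\mathcal B_k$-measurable, and so are $B_{k+1},\dots,B_N$. It follows that $B_N,\dots,B_0$ is a
martingale difference sequence. We apply Lemma \ref{lem_mart} to both sums in \eqref{decomp} and use
the triangle inequality. This proves \eqref{core_strong}.

\emph{Conditional means.} Since $\mathcal G\subset\mathcal A_k$, we have $\E[A_k\mid\mathcal G]=0$.
Let $\Phi_k'(a)=\E[\Phi_k(a)\mid\omega'_{\ge k}]$ and $\bar\Phi_k'(z)=\int\Phi_k'(a)\,\mu_k(z,da)$. The
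$\sigma$-algebra $\mathcal G_k=\sigma(X_0,(\omega_j,U_j)_{j<k},\omega'_{\ge k})$ contains $\mathcal G$,
and
\[
 B_k':=\E[B_k\mid\mathcal G_k]=\Phi_k'(\tilde X_k)-\bar\Phi_k'(\hat Z_k).
\]
Consequently, $\E[Y_N-\tilde Y_N\mid\mathcal G]=\E[\sum_kB_k'\mid\mathcal G]$. As before,
$\E[B_k'\mid\mathcal B_k]=0$ and $B_j'$ is $\mathcal B_k$-measurable for $j>k$, so the $B_k'$ are
orthogonal. By Proposition \ref{prop_law}(i), $\|B_k'\|_2^2$ is the $k$th summand in
\eqref{core_weak}. Jensen's inequality finishes the proof.
\end{proof}

\begin{remark}\label{rem_general}
Theorem \ref{thm_core} does not use stationarity. It applies to every well-posed system
$dx=f(x,u)\,dt+\Gamma(x,u)\,dw$, $y=h(x,u)$, with any initial law, provided that $u$ is deterministic
or has independent pieces on the windows that are also independent of $(x(0),w)$. This includes the
coefficients considered in \cite{redmann}. One adds the pieces of $u$ to $\omega_k$. The kernels
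$\mu_k$ then depend on $k$ and on the law of $u$.
\end{remark}

We now return to \eqref{fom} and state the main result.

\begin{thm}\label{thm_main}
Let $y_r$ be the output of the corrected SDE or of the sampled model, with $Z$ and $\eta_p$ as in
Section \ref{sec_rom}. Let $p\ge2$ and $h\in L^p(\mu)$. Then, for every window $I_N\subset[0,T)$ and
every $\delta\in[0,1]$,
\begin{align}
 \|y-y_r\|_{p,N}&\le2\sqrt{p-1}\;\eps_{1,p}(Z)+\eta_p,\label{main_strong}\\
 \big\|\E[y-y_r\mid x(0),w']\big\|_{2,N}&\le\eps_\delta(Z)+\eta_2 .\label{main_weak}
\end{align}
\end{thm}

\begin{proof}
For $k\ge1$, the pair $(X_k,Z_k)$ has the law of $(X,Z)$ and is independent of the noise after $t_k$.
For the sampled model, this also holds for $k=0$. For the corrected SDE, the summands with $k=0$ in
Theorem \ref{thm_core} vanish, since $Z_0=X_0$. By time homogeneity, each remaining summand in
\eqref{core_strong} equals $\|d\|_{p,N-k}^2$, with $d$ from Definition \ref{def_defect} for $\delta=1$.
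Each remaining summand in \eqref{core_weak} equals $\|d\|_{2,N-k}^2$ for the given $\delta$. The two
sums are thus at most $\eps_{1,p}(Z)^2$ and $\eps_\delta(Z)^2$. This settles the sampled model.

For the corrected SDE, $\tilde Y_N-y_r(t_N+\cdot)$ is the same function of $(\hat X_N,\omega_N)$ as
$(y-h_r(z))|_{I_0}$ in \eqref{offline} is of $(X_0,\omega_0)$. These pairs have the same law, so the
$p$-norm of this difference is $\eta_p$. The triangle inequality and Jensen's inequality give the claim.
\end{proof}

The same reduced models remain accurate under controls.

\begin{thm}\label{thm_control}
In the setting of Theorem \ref{thm_main}, let $u$ be progressively measurable with
$\int_0^{t_{N+1}}|u|^2dt\le R$ almost surely, and let it drive both systems. For $1\le s<p$,
\begin{equation}\label{control_strong}
 \|y-y_r\|_{s,N}\le\big(2\sqrt{p-1}\;\eps_{1,p}(Z)+\eta_p\big)\exp\Big\{\frac R{2(p-s)}\Big\}.
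\end{equation}
If $u$ is deterministic and $0<\delta\le1$, then
\begin{equation}\label{control_weak}
 \big\|\E[y-y_r\mid x(0)]\big\|_{2,N}\le\big(\eps_\delta(Z)+\eta_2\big)\exp\Big\{\frac R{2\delta^2}\Big\}.
\end{equation}
\end{thm}

\begin{proof}
All time integrals are over $[0,t_{N+1}]$. Put $\tilde w=w+\int_0^\cdot u\,dt$, and define $\mathbb Q$ by
\[
 \mathcal D:=\frac{d\mathbb P}{d\mathbb Q}=\exp\Big\{\int u^\top d\tilde w-\frac12\int|u|^2dt\Big\}.
\]
By Girsanov's theorem, $(x(0),(U_k),\tilde w)$ has the same law under $\mathbb Q$ as $(x(0),(U_k),w)$
has under $\mathbb P$. Under $\mathbb Q$, both controlled systems are uncontrolled systems driven by
$\tilde w$. They are therefore well defined, and \eqref{main_strong} holds under $\mathbb Q$. For
$\alpha>1$, we have $\E_{\mathbb Q}\mathcal D^\alpha\le e^{\alpha(\alpha-1)R/2}$. H\"older's inequality
with $\alpha=p/(p-s)$ gives \eqref{control_strong}.

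Now let $u$ be deterministic, and let $e$ be the error on $I_N$ for the zero control. Applying $u$
amounts to shifting $w'$ by $\delta^{-1}\int_0^\cdot u\,dt$. By the Cameron--Martin formula, the
conditional mean of the controlled error given $x(0)$ equals
\[
 \E\big[\mathcal D'\,\E[e\mid x(0),w']\;\big|\;x(0)\big],\qquad
 \mathcal D'=\exp\Big\{\frac1\delta\int u^\top dw'-\frac1{2\delta^2}\int|u|^2dt\Big\}.
\]
The density $\mathcal D'$ is independent of $x(0)$, and $\|\mathcal D'\|_2\le e^{R/(2\delta^2)}$. The
conditional Cauchy--Schwarz inequality and \eqref{main_weak} give \eqref{control_weak}.
\end{proof}

In dominant coordinates, these estimates become bounds by truncated singular values.

\begin{cor}\label{cor_tail}
Let $I_N\subset[0,T)$.
\begin{enumerate}[(i)]
\item Let $\delta=1$ and $\eps_1(0)<\infty$. The sampled model in balanced coordinates satisfies
\[
 \|y-y_r\|_{2,N}\le2\Big(\sum_{k>r}\sigma_k^2\Big)^{1/2}.
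\]
In the situations of Proposition \ref{prop_coord}(ii) and (iii), the same holds with the tails given
there.
\item Let \eqref{fom} be mixing, $T=\infty$ and $0<\delta<1$. Then $\sum_k\sigma_k^2<\infty$. For every
deterministic $u\in L^2$, the sampled model in balanced coordinates satisfies
\[
 \big\|\E[y-y_r\mid x(0)]\big\|_{2,N}\le\Big(\sum_{k>r}\sigma_k^2\Big)^{1/2}
 \exp\Big\{\frac{\|u\|_{L^2}^2}{2\delta^2}\Big\}.
\]
\item Let $\delta=1$, and write the system in the coordinates $Sx=(x_1,x_2)$ of Proposition
\ref{prop_coord}(ii). Let $f_1$ and $\Gamma_1$ denote the first $r$ rows of the coefficients. Suppose
that, in these coordinates, $f_1$ has Lipschitz constant $\Lambda>0$, and that $\Gamma_1$ (in the
Frobenius norm) and $h$ have Lipschitz constant $\sqrt\Lambda$. Then the corrected SDE with
$(f_r,\Gamma_r,h_r)=(f_1,\Gamma_1,h)(\cdot,0)$ and $\tau=1/(3\Lambda)$ satisfies
\[
 \frac1{t_{N+1}}\,\E\int_0^{t_{N+1}}|y-y_r|^2dt\le50\,\Lambda\sum_{k>r}\lambda_k(PQ).
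\]
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) combine Theorems \ref{thm_main} and \ref{thm_control} with Theorem
\ref{thm_exist}(ii) and Proposition \ref{prop_coord}. For (iii), let $\gamma=\sum_{k>r}\lambda_k(PQ)$,
which equals $\E|x_2(t)|^2$ for all $t$. With $z$ from \eqref{offline}, put
$\chi(t)=\E|x_1(t)-z(t)|^2+\gamma$. This is the mean square distance between $(x_1,x_2)$ and $(z,0)$.
It\^o's formula and the Lipschitz bounds give $\dot\chi\le2\Lambda\chi+\Lambda\chi$, and hence
$\chi(t)\le\gamma e^{3\Lambda t}$. Thus $\eps_1(Z)^2\le\chi(\tau)\le e\gamma$ by Proposition
\ref{prop_coord}(ii), and $\eta_2^2\le\Lambda\int_0^\tau\chi\,dt\le(e-1)\gamma/3$. We square
\eqref{main_strong} with $p=2$, divide by $\tau$, and average over the windows. It remains to note that
$3\big(2\sqrt e+\sqrt{(e-1)/3}\big)^2<50$.
\end{proof}

Part (iii) concerns the usual truncated SDE, supplemented by corrections. Its proof also works after a
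nonlinear change of coordinates. If $\mathcal E(a,b)\le|a-b|^2$ and the Lipschitz bounds hold in the
new coordinates, the tail is replaced by $\int|x_2|^2d\mu$. Non-quadratic energy functions enter
Theorem \ref{thm_main} directly through \eqref{decoder} and Theorem \ref{thm_exist}(i).

Next, we show that the sampled model is optimal up to the square root of a logarithm. It is compared
with all models, of any dimension, that receive the same initial information.

\begin{prop}\label{prop_opt}
Let $\delta=1$, and let $y_r$ be the output of the sampled model.
\begin{enumerate}[(i)]
\item Suppose that $\int_{t_K}^\infty v(t)\,dt\le Ce^{-cK}$ for all $K\ge0$ and some $c,C>0$. Let
$\check y$ be any process determined by $\xi(x(0))$, $w$ and an independent randomization. If
$\sup_N\|y-\check y\|_{2,N}\le e_*$ with $e_*>0$, then
\[
 \sup_N\|y-y_r\|_{2,N}\le2e_*\Big(2+\frac1c\log^+\frac C{e_*^2}\Big)^{1/2}.
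\]
\item For $p=2$, the factor $2$ in \eqref{main_strong} cannot be replaced by a smaller constant.
\end{enumerate}
\end{prop}

\begin{proof}
Take $T=\infty$. Since $\E[y(t)\mid\xi(x(0)),w]$ is the best predictor of $y(t)$, we have
$\|d\|_{2,j}\le e_*$ for all $j$. We also have $\E|d(t)|^2\le v(t)$. With
$K=\lceil c^{-1}\log^+(C/e_*^2)\rceil$, it follows that
$\eps_1(\xi)^2\le Ke_*^2+Ce^{-cK}\le(K+1)e_*^2$. Theorem \ref{thm_main} gives (i).

For (ii), let $n=3$, $b=(\cos\vartheta,\sin\vartheta,0)^\top$, $f(x)=(\pi/\tau)\,b\times x$,
$\Gamma=0$, $h(x)=b^\top x$, $\mu=N(0,I)$, $\xi(x)=x_1$ and $T=t_{N+1}$. The output is constant in
time, so $\eps_1(\xi)^2=(N+1)\tau\sin^2\vartheta$. The flow over one window is $2bb^\top-I$. Hence
$\hat Z_{k+1}$ equals $\cos(2\vartheta)\hat Z_k$ plus an independent centered variable. On $I_N$, we have
$y_r=b^\top\hat X_N$ and thus $\E[y\,y_r]=\cos^2\vartheta\,\cos^N(2\vartheta)$. Therefore,
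\[
 \frac{\|y-y_r\|_{2,N}^2}{\eps_1(\xi)^2}
 =\frac{2\big(1-\cos^2\vartheta\,\cos^N(2\vartheta)\big)}{(N+1)\sin^2\vartheta}
 \longrightarrow\frac{4N+2}{N+1}\qquad(\vartheta\to0),
\]
and this limit tends to $4$ as $N\to\infty$.
\end{proof}

\begin{remark}
The kernel $\mathcal K$ can be replaced by a finite table. Round $z(\tau)$ to one of $J$ points before
defining $Z$ in \eqref{offline}, and round $x_r(t_k-)$ in the same way. Theorem \ref{thm_main} still
holds, because $G_k$ is arbitrary. Store $M$ independent copies $(Z^i,\xi^i)$ of $(Z,\xi(X))$. At each
correction, choose uniformly among the $\xi^i$ whose label $Z^i$ is the current one. For $u=0$, this
model can be coupled with the exact one so that they agree on $[0,t_{N+1})$ with probability at least
$1-N(N+1)J/M$, where the table is included in the randomness.

To see this, substitute a fresh sample from $\mathcal K$ whenever an entry is chosen for the second
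time or no entry is available. Given the labels, the modified model has exactly the law of the
corrected SDE. It is therefore independent of the number $M_c$ of entries with label $c$, and its label
at time $t_k$ is $c$ with probability $p_c=\mathbb P(Z=c)$. Since $M_c$ is binomial, a substitution
occurs at time $t_k$ with probability at most
$\sum_cp_c\,\E[2k/(M_c+1)]\le2kJ/M$. Summing over $k\le N$ gives the claim. Note that $J$ will in
general grow exponentially with $r$.
\end{remark}

The first example shows that the correction is essential.

\begin{example}\label{ex_fail}
Let $\ell>0$, and let $g$ be smooth and even with $|g'|\le2$, $g=0$ on $[-\ell,\ell]$, and
$g(z)=2|z|-2\ell-1$ for $|z|\ge\ell+1$. Consider
\[
 dx_1=-(x_1+\zeta)\,dt+dw,\qquad d\zeta=-\zeta\,dt,\qquad y=x_1,
\]
written in the variables $x_1$ and $x_2=\zeta+g(x_1)$. Then $f_1=-x_1-x_2+g(x_1)$ and $\Gamma_1=1$.
Under $\mu$, we have $x_1\sim N(0,\frac12)$ and $\zeta=0$, so $P=\diag(\frac12,\E g(x_1)^2)$. Two
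outputs whose initial values differ by $(\Delta x_1,\Delta\zeta)$ differ by
$e^{-t}(\Delta x_1-t\Delta\zeta)$. Hence
$\mathcal E\le|\Delta x_1|^2+\frac12|\Delta\zeta|^2\le5|\Delta x|^2$. For large $\ell$, Corollary
\ref{cor_tail}(iii) applies with $Q=5I$, $\Lambda=4$ and $r=1$. The time-averaged mean square error of
the corrected SDE is at most $1000\,\E g(x_1)^2$ on every horizon $t_{N+1}$. This bound tends to zero as
$\ell\to\infty$.

The uncorrected truncation is $dz=(g(z)-z)\,dt+dw$. Its drift is at least $1$ on $[2\ell+2,\infty)$.
With positive probability, $z(1)\ge2\ell+3$ and $w(t)-w(1)>-1-(t-1)/2$ for all $t\ge1$. On this event,
$z(t)\ge(t-1)/2$ for all $t\geq 1$. So $\E|y(t)-z(t)|^2\to\infty$ for every $\ell$.
\end{example}

The second example is the cubic system of \cite{redmann} with additive noise and without a stability
assumption on the linear part.

\begin{example}
Let $f(x)=-Ax+\alpha x-\beta x^{\circ3}$, where the power is taken entrywise, $\beta>0$, and $A$ is
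symmetric with eigenvalues $\nu_1\le\dots\le\nu_n$. Let $\Gamma=\sqrt2\,I$, let $h$ be Lipschitz, and
let $T=\infty$. If $\alpha>\nu_1$, then the origin is unstable. Testing with a small multiple of the
first eigenvector shows that no $Q>0$ satisfies $\langle Qx,f(x)\rangle\le0$ for all $x$. So there is no
positive definite Gramian in the sense of \cite{redmann}.

We have $f=-\nabla V$ with $D^2V\ge A-\alpha I$. Let $\xi$ give the coefficients with respect to the
first $r$ eigenvectors of $A$, where $\nu_{r+1}>\alpha$. The conditional laws on the fibers of $\xi$
satisfy a Poincar\'e inequality with constant $1/(\nu_{r+1}-\alpha)$. Hence
$\eps_\delta(\xi)^2\le\trace Q_\nabla/(\nu_{r+1}-\alpha)$. Theorems \ref{thm_exist}(iii) and
\ref{thm_control} with $\delta^2=\frac12$ show that the sampled model satisfies
\[
 \sup_N\big\|\E[y-y_r\mid x(0)]\big\|_{2,N}\le
 \Big(\frac{\Var_\mu(h)}{\nu_{r+1}-\alpha}\Big)^{1/2}\exp\{\|u\|_{L^2}^2\}
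\]
for every deterministic $u\in L^2$. The mixing time, which can be very long for deep wells, does not
appear. For the finite difference Dirichlet Laplacian on $(0,1)$, we have $\nu_k\ge4k^2$. The error
relative to $\Var_\mu(h)^{1/2}$ is then $O(1/r)$, uniformly in $n$ and in time.

The pathwise theory also applies on the infinite horizon if the off-diagonal entries of $A$ are
nonpositive. In that case, the flow preserves the entrywise order. Let $X$ and $X'$ be independent with
law $\mu$, and put $\Delta=x^X(t)-x^{X'}(t)$. Then
\[
 \E|\Delta|\le\sum_{i=1}^n\E\big[x_i^{X\vee X'}(t)-x_i^{X\wedge X'}(t)\big]\le Ce^{-ct},
\]
where the last step uses geometric ergodicity in the form
$|\E x^a(t)-\int x\,d\mu|\le C'(1+|a|^2)e^{-ct}$ \cite{msh}. By stationarity, $\E|\Delta|^3$ is bounded,
and $\E|\Delta|^2\le(\E|\Delta|\,\E|\Delta|^3)^{1/2}$. Thus $v$ decays exponentially for $\delta=1$, and
Corollary \ref{cor_tail}(i) and Proposition \ref{prop_opt}(i) hold with $T=\infty$.
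\end{example}

\appendix
\section{Supporting lemmas}

Both lemmas are known, and we include their short proofs. For the first, see \cite{pinelis}.

\begin{lem}\label{lem_mart}
Let $p\ge2$, and let $\Delta_0,\dots,\Delta_N$ be a $p$-integrable martingale difference sequence in a
separable Hilbert space. Then $\|\sum_k\Delta_k\|_p^2\le(p-1)\sum_k\|\Delta_k\|_p^2$.
\end{lem}

\begin{proof}
By induction, it suffices to show that $\|S+\Delta\|_p^2\le\|S\|_p^2+(p-1)\|\Delta\|_p^2$ if
$\E[\Delta\mid S]=0$. For $\kappa>0$, let $\gamma(t)=\E(\kappa+|S+t\Delta|^2)^{p/2}$. Then
$\gamma'(0)=0$, and H\"older's inequality gives
\[
 \gamma''(t)\le p(p-1)\,\E\big[(\kappa+|S+t\Delta|^2)^{p/2-1}|\Delta|^2\big]
 \le p(p-1)\,\gamma(t)^{1-2/p}\|\Delta\|_p^2 .
\]
Since $2/p\le1$, we get $(\gamma^{2/p})''\le\frac2p\gamma^{2/p-1}\gamma''\le2(p-1)\|\Delta\|_p^2$. We
integrate twice over $[0,1]$ and let $\kappa\to0$.
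\end{proof}

\begin{lem}\label{lem_noise}
Every square integrable functional $\Psi$ of $w$ satisfies
\[
 \E\big|\E[\Psi\mid w']\big|^2\le\delta^2\,\E|\Psi|^2+(1-\delta^2)\,|\E\Psi|^2 .
\]
\end{lem}

\begin{proof}
Let $\Psi=\sum_{j\ge0}\Psi_j$ be the Wiener chaos expansion. Conditioning on $w'$ turns $\Psi_j$ into
$\delta^j$ times the same multiple integral with respect to $w'$. The left-hand side therefore equals
$\sum_j\delta^{2j}\,\E|\Psi_j|^2$. Now use $\Psi_0=\E\Psi$ and $\delta^{2j}\le\delta^2$ for $j\ge1$.
\end{proof}

\end{document}
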